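\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,text={145mm,227mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}

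\begin{document}
\title[Hyperbolicity for topologically trivial families]{Hyperbolicity and isotriviality for\\ topologically trivial families of open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether Viehweg hyperbolicity and Campana isotriviality hold for topologically locally trivial families of quasi-projective manifolds of log general type, with no hypothesis at infinity. We prove both for families of closed subvarieties of a semi-abelian variety, where it is even enough that the Euler characteristic of the fibers be constant. This follows from the construction of a Bogomolov sheaf for any family of possibly singular subvarieties with constant positive Gauss degree. We also show that both statements fail for affine fibers in general: for every $n\geq 3$, every quasi-projective manifold is the base of a differentiably locally trivial family of affine $n$-folds of log general type with maximal variation.
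\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main theorems}
Two quasi-projective manifolds of log general type are called \emph{log birational} if some birational map between them identifies their logarithmic pluricanonical forms. A family of such manifolds has \emph{maximal variation} if a general fiber is log birational to at most countably many other fibers.

The hyperbolicity conjecture of Viehweg and the isotriviality conjecture of Campana are theorems for smooth projective families, which are automatically fiber bundles. For open fibers, the known results require a compactification of the family with good behavior along the boundary (see \S\ref{sec:related}). This paper is concerned with the following topological form of the two conjectures.

\begin{question}\label{question}
Let $f:X\to B$ be a smooth surjective morphism of quasi-projective manifolds which is topologically locally trivial, with connected fibers of log general type.
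\begin{enumerate}
\item If $f$ has maximal variation, is $B$ of log general type?
\item If $B$ is special, are two general fibers of $f$ log birational?
\end{enumerate}
\end{question}

Our first result gives a positive answer for subvarieties of semi-abelian varieties, in particular for very affine manifolds. It needs only one numerical consequence of topological triviality.

\begin{main}\label{main:euler}
Let $G$ be a semi-abelian variety and $B$ a quasi-projective manifold. Let $X\subset G\times B$ be a closed subvariety such that $f:X\to B$ is smooth and surjective, with connected fibers of log general type. Assume that the Euler characteristic $\chi(X_b)$ does not depend on $b\in B$.
\begin{enumerate}
\item If $f$ has maximal variation, then $B$ is of log general type.
\item If $B$ is special, then any two fibers of $f$ are translates of each other.
\end{enumerate}
\end{main}

The smoothness of the fibers is not essential, provided that the Euler characteristic is replaced by the \emph{Gauss degree} $\gd(X_b)$. This is the number of zeros of a general invariant $1$-form on the smooth locus of $X_b$. For tori it is also known as the maximum likelihood degree. We write $\Var(f)$ for the variation of the fibers modulo translations (Definition \ref{def:var}).

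\begin{main}\label{main:bogomolov}
Let $G$ be a semi-abelian variety and let $(\oB,D)$ be a log smooth compactification of a quasi-projective manifold $B$. Let $X\subset G\times B$ be a closed subscheme such that $f:X\to B$ is flat with integral fibers. Assume that $\gd(X_b)$ is positive and independent of $b$, and set $p:=\Var(f)$. Then there is an invertible subsheaf
\[
L\subset \Omega^p_{\oB}(\log D)\qquad\text{with}\qquad \kappa(L)=p.
\]
Moreover:
\begin{enumerate}
\item if $p=\dim B$, then $K_{\oB}+D$ is big, and $\Omega^1_{\oB}(\log D)$ becomes generically globally generated after pull-back to a finite cover of $\oB$;
\item if $B$ is special, then any two fibers of $f$ are translates of each other.
\end{enumerate}
\end{main}

For a family whose Gauss degree is not constant, Theorem \ref{main:bogomolov} says that the Gauss degree has to drop along a large divisor; see Corollary \ref{cor:discriminant}.

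Our last result shows that, without an assumption on the fibers, both parts of Question \ref{question} have a negative answer. In fact topological triviality then puts no restriction at all on the base.

\begin{main}\label{main:counter}
Let $B$ be any quasi-projective manifold and let $n\geq 3$. There is a smooth surjective affine morphism $f:X\to B$ with the following properties.
\begin{enumerate}
\item $f$ is a $C^\infty$ fiber bundle with fiber $\bR^{2n}$.
\item Every fiber of $f$ is of log general type, and so is $X$.
\item A general fiber of $f$ is log birational to only finitely many fibers.
\end{enumerate}
\end{main}

For instance, $B$ can be $\bA^1$, $\bP^1$ or an abelian variety. We do not decide Question \ref{question} for arbitrary two-dimensional fibers. Nor do we prove Kobayashi hyperbolicity of the bases in Theorem \ref{main:bogomolov}.

\subsection{Related results}\label{sec:related}
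For smooth families of canonically polarized manifolds, Viehweg's conjecture follows from the work of Viehweg--Zuo \cite{VZ02} and Campana--P\u{a}un \cite{CP19}, and Campana's conjecture was proved by Taji \cite{Taj16}. Popa--Schnell \cite{PS17} treated projective fibers of general type. Wei--Wu \cite{WW23} obtained hyperbolicity for log smooth families. Singular fibers were considered by Park \cite{Par22}, who assumes Whitney equisingularity, and by Shentu \cite{She25}, on suitable strata of moduli stacks. All these results concern a proper family and use Hodge theory on a cyclic cover of it. Question \ref{question} provides no equisingular compactification to start from, and Theorem \ref{main:counter} shows that topological triviality is not a substitute for one.

The equality of the Gauss degree and the signed Euler characteristic is due to Franecki--Kapranov \cite{FK00}; see also Huh \cite{Huh13}. Semicontinuity of the Gauss degree on abelian varieties was studied by Codogni--Kr\"amer \cite{CK22}. For very affine varieties, the locus where the Euler characteristic jumps is the \emph{Euler discriminant} of Esterov \cite{Est13}. It has been investigated by Telen--Wiesmann \cite{TW24} and by Matsubara-Heo \cite{MH25}, who proves that it has pure codimension one for suitable families. Theorem \ref{main:bogomolov} shows that its complement is of log general type when the variation is maximal.

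Our proof uses no Hodge modules. Every zero of an invariant form on a fiber defines a covector on the base, and the constancy of the Gauss degree is what prevents the resulting multivalued $1$-forms from having poles in $B$. The use of multivalued forms to prove hyperbolicity goes back to Zuo \cite{Zuo96} and Yamanoi \cite{Yam10}, who obtain them from representations of fundamental groups. The examples in Theorem \ref{main:counter} are affine modifications, in the sense of Kaliman--Zaidenberg \cite{KZ99}, of a product with Ramanujam's surface \cite{Ram71}.

\subsection*{Conventions}
The ground field is $\bC$, and manifolds are connected. A \emph{log smooth compactification} $(\oB,D)$ of $B$ is a projective manifold $\oB\supset B$ such that $D=\oB\setminus B$ is a simple normal crossing divisor. A \emph{finite cover} is a finite surjective morphism from a normal variety. A germ of a holomorphic function, map or differential form is \emph{algebraic} if it is a branch of a rational one on a finite cover.

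\section{Preliminaries}
\subsection{Logarithmic pluricanonical forms and special manifolds}
For a quasi-projective manifold $U$ with log smooth compactification $(\overline U,D)$, put
\[
R_m(U):=H^0\big(\overline U,m(K_{\overline U}+D)\big).
\]
A rational $m$-canonical form belongs to $R_m(U)$ if and only if it is regular on $U$ and has a pole of order at most $m$ along every prime divisor of every smooth birational model. Hence, for a dense open subset $U^\circ\subset U$,
\begin{equation}\label{eq:open}
R_m(U)=\{s\in R_m(U^\circ)\mid s\text{ is regular on }U\}.
\end{equation}

\begin{definition}[Campana \cite{Cam04,Cam11}]
A quasi-projective manifold $B$ is \emph{special} if, for a log smooth compactification $(\oB,D)$, there is no $p\geq1$ and no invertible subsheaf $L\subset\Omega^p_{\oB}(\log D)$ with $\kappa(L)=p$.
\end{definition}

Recall that $\kappa(L)\leq p$ for every invertible subsheaf $L\subset\Omega^p_{\oB}(\log D)$, by the Bogomolov--Sommese vanishing theorem \cite[Corollary 6.9]{EV92}.

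\subsection{Gauss degree and variation}
Let $G$ be a semi-abelian variety of dimension $N$, written additively. Let $\kg$ be its Lie algebra, $V:=\kg^*$, and $\omega$ the $\kg$-valued Maurer--Cartan form. The invariant forms are the forms $\langle a,\omega\rangle$ with $a\in V$. They are logarithmic on a compactification of $G$. So their pull-backs by any rational map have at most logarithmic poles along every prime divisor.

For a closed subvariety $Z\subset G$, let
\[
\Lambda_Z:=\{(x,a)\in Z_{\rm sm}\times V\mid a|_{T_xZ}=0\}
\]
be the conormal bundle of its smooth locus. It is an irreducible Lagrangian submanifold of $T^*G=G\times V$. The \emph{Gauss degree} $\gd(Z)$ is the degree of the projection $\Lambda_Z\to V$, and is zero if this map is not dominant. If $Z$ is smooth, then by \cite{FK00}
\begin{equation}\label{eq:FK}
\gd(Z)=(-1)^{\dim Z}\chi(Z).
\end{equation}
The next lemma is known; for abelian varieties see Weissauer \cite{Wei11}. We include the short proof.

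\begin{lemma}\label{lem:positive}
If $Z\subset G$ is smooth and of log general type, then $\gd(Z)>0$.
\end{lemma}
\begin{proof}
Suppose that the closure $V'$ of the image of $\Lambda_Z$ in $V$ has codimension $c>0$. Let $a\in V'$ be general. At a point $(x,a)$, the tangent space of $\Lambda_Z$ is a Lagrangian subspace contained in $\kg\oplus T_aV'$, so it contains $(T_aV')^\perp\oplus 0$. The fiber over $a$ is smooth of dimension $c$, and therefore all its tangent spaces are equal to $(T_aV')^\perp$. Its components are thus dense in translates of a connected algebraic subgroup with Lie algebra $(T_aV')^\perp$.

Since $G$ has only countably many connected algebraic subgroups, one such subgroup $H$ occurs for a Zariski dense set of $a\in V'$. Then the Lie algebra of $H$ is everywhere tangent to $Z$, so $Z+H=Z$. This is impossible, because a manifold of log general type has a finite automorphism group \cite[Chapter 11]{Iit82}.
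\end{proof}

Now let $X\subset G\times B$ be closed and flat over $B$ with integral fibers. A tangent vector $v\in T_bB$ defines a section $\nu_v$ of the normal bundle $N_b$ of $(X_b)_{\rm sm}$ in $G$. Every $\xi\in\kg$ also defines a section of $N_b$.

\begin{definition}\label{def:var}
The \emph{Kodaira--Spencer map} of $f:X\to B$ at $b$ is
\[
\rho_b:T_bB\longrightarrow \operatorname{coker}\big(\kg\to H^0((X_b)_{\rm sm},N_b)\big),\qquad v\longmapsto[\nu_v].
\]
The \emph{variation} $\Var(f)$ is the rank of $\rho_b$ at a general point $b$.
\end{definition}

Over a dense Zariski open subset of $B$, the spaces $\ker\rho_b$ form an algebraic subbundle of $T_B$ of corank $\Var(f)$.

\section{Multivalued logarithmic forms on the base}
In this section and the next one we work under the assumptions of Theorem \ref{main:bogomolov}. We put $d:=\dim B$ and $\delta:=\gd(X_b)>0$.

\subsection{The tautological form}
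By flatness, the smooth locus $X^\circ$ of $f$ is the union of the smooth loci of the fibers. The relative conormal bundle
\[
\Lambda:=\{(x,b,a)\in X^\circ\times V\mid a|_{T_xX_b}=0\}
\]
is irreducible of dimension $d+N$. It is smooth over $B$, with fibers $\Lambda_{X_b}$. Let $\gamma:\Lambda\to B\times V$ be the projection. It is \'etale at $(x,b,a)$ as soon as $\Lambda_{X_b}\to V$ is \'etale at $(x,a)$. Our assumption therefore gives the following property.

\begin{itemize}
\item[$(*)$] For \emph{every} $b\in B$ and for general $a\in V$, depending on $b$, the fiber $\gamma^{-1}(b,a)$ consists of $\delta$ points, and $\gamma$ is \'etale at each of them.
\end{itemize}

In particular $\gamma$ has degree $\delta$. Let $\bar\gamma:\Sigma\to\oB\times V$ be the normalization of $\oB\times V$ in the function field of $\Lambda$, and let $q:\Sigma\to\oB$ be the projection. By Zariski's main theorem, the \'etale locus $\Lambda^{\rm et}$ of $\gamma$ is an open subset of $\Sigma$.

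Consider the $1$-form
\[
\eta:=\langle a,x^*\omega\rangle
\]
on $\Lambda$, where $x$ and $a$ denote the projections to $G$ and $V$. A tangent vector of $\Lambda$ which is vertical over $B$ is mapped by $dx$ into $T_xX_b$, so it is killed by $\eta$. Thus $\eta$ is a section of the pull-back of $\Omega^1_B$ to $\Lambda$.

\begin{proposition}\label{prop:regular}
The form $\eta$ extends to a regular section of $q^*\Omega^1_{\oB}(\log D)$ on $\Sigma$.
\end{proposition}
\begin{proof}
As $\Sigma$ is normal, it suffices to work at the generic point of a prime divisor $E\subset\Sigma$. Its image $E'$ is a prime divisor of $\oB\times V$. Near the generic point of $E$ we have
\begin{equation}\label{eq:logetale}
\Omega^1_\Sigma(\log E)=\bar\gamma^*\Omega^1_{\oB\times V}(\log E').
\end{equation}
The form $\eta$ is a regular section of this sheaf, since $a$ is regular on $\Sigma$ and $x^*\omega$ has logarithmic poles. If $E'$ does not dominate $\oB$, then $E'=E_0\times V$ for a prime divisor $E_0\subset\oB$. So there are three cases.

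\emph{Case 1: $E'$ dominates $\oB$.} Let $b_1,\dots,b_d$ be local coordinates on $B$. By generic smoothness of $E'\to\oB$, these functions and a local equation of $E'$ are part of a coordinate system at a general point of $E'$. Hence $db_1,\dots,db_d$ are part of a local frame of \eqref{eq:logetale}. Since $\eta$ has the form $\sum\vartheta_i\,db_i$, all the coefficients $\vartheta_i$ are regular along $E$.

\emph{Case 2: $E'=E_0\times V$ with $E_0\subset D$.} Then \eqref{eq:logetale} is the direct sum of $q^*\Omega^1_{\oB}(\log D)$ and the pull-back of $\Omega^1_V$, and $\eta$ lies in the first summand.

\emph{Case 3: $E'=E_0\times V$ with $E_0\not\subset D$.} The set of points of $B\times V$ with $\delta$ preimages in $\Lambda^{\rm et}$ is open, and it meets $E'$ by $(*)$. A finite morphism of degree $\delta$ onto a normal variety has at most $\delta$ points in each fiber. So all the points of $\Sigma$ above this open set lie in $\Lambda^{\rm et}$. Hence $E$ meets $\Lambda^{\rm et}$, where $\eta$ is a regular section of $q^*\Omega^1_B$.
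\end{proof}

Case 3 is the place where the constancy of the Gauss degree excludes poles in the interior of $B$.

\subsection{Local branches}\label{sec:branch}
By $(*)$, every point of $B$ has a connected analytic neighborhood $\Delta$ for which there are a ball $O\subset V$ and a holomorphic section
\[
\Delta\times O\longrightarrow\Lambda^{\rm et},\qquad (b,a)\longmapsto (x(b,a),b,a)
\]
of $\gamma$. For $a\in O$ we put
\[
\theta_a:=x(\cdot,a)^*\omega,\qquad \eta_a:=\langle a,\theta_a\rangle.
\]
These are holomorphic $1$-forms on $\Delta$, with values in $\kg$ and in $\bC$ respectively.

\begin{lemma}\label{lem:cover}
Given $a_1,\dots,a_r\in O$, there is a finite cover $\pi:B'\to\oB$ such that each $x(\cdot,a_i)$ is a branch of a rational map $B'\dashrightarrow G$, and each $\eta_{a_i}$ is the corresponding branch of a global section of $\pi^*\Omega^1_{\oB}(\log D)$.
\end{lemma}
\begin{proof}
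The graph of $x(\cdot,a_i)$ is an analytic open subset of the variety $\Lambda^{\rm et}\cap\gamma^{-1}(B\times\{a_i\})$, which is \'etale over $B$. So the maps $x(\cdot,a_i)$ are defined over a finite extension of $\bC(B)$ inside the field of meromorphic functions on $\Delta$. Let $B'$ be the normalization of $\oB$ in this extension. For each $i$ we get a rational map $B'\dashrightarrow\Sigma$ over $\oB\times\{a_i\}$. It is a morphism, because $B'$ is normal and $\bar\gamma$ is finite. Now pull back the section given by Proposition \ref{prop:regular}.
\end{proof}

The scalar forms $\eta_a$ determine the vector-valued forms $\theta_a$, by the usual identity for Legendre transforms.

\begin{lemma}\label{lem:legendre}
\begin{enumerate}
\item For $a'\in V$, the derivative of $a\mapsto\eta_a$ in the direction $a'$ is $\partial_{a'}\eta_a=\langle a',\theta_a\rangle$.
\item Let $b\in\Delta$ and $v\in T_bB$. Then $\rho_b(v)=0$ if and only if $a\mapsto\eta_a(v)$ is the restriction to $O$ of a linear function on $V$.
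\item If $\Gamma\subset\Delta$ is a connected submanifold with $T_b\Gamma\subset\ker\rho_b$ for all $b\in\Gamma$, then the fibers of $f$ over $\Gamma$ are translates of each other.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write locally $x=\exp y$ with $y(b,a)\in\kg$, so that $\theta_a=d_by$. For fixed $b$, the point $x(b,a)$ stays in $X_b$. Hence $\partial_{a'}y\in T_xX_b$, and $\langle a,\partial_{a'}y\rangle=0$. Differentiating in $b$ gives $\langle a,\partial_{a'}d_by\rangle=0$. Therefore $\partial_{a'}\langle a,d_by\rangle=\langle a',d_by\rangle$.

(2) Since $x(\cdot,a)$ is a local section of $X^\circ\to B$, the vector $\theta_a(v)$ represents $\nu_v(x(b,a))$. Thus $\eta_a(v)=\langle a,\nu_v(x(b,a))\rangle$. The points $(x(b,a),a)$ with $a\in O$ fill an analytic open subset of the irreducible variety $\Lambda_{X_b}$. So, for $\xi\in\kg$, the identity $\eta_a(v)=\langle a,\xi\rangle$ holds on $O$ if and only if $\langle a,\nu_v(x)-\xi\rangle=0$ on all of $\Lambda_{X_b}$. This means that $\nu_v=\xi$ as sections of $N_b$.

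(3) By (2) and (1), the form $\theta_a|_\Gamma$ does not depend on $a$. Hence, for $b,b'\in\Gamma$, the element $g:=x(b',a)-x(b,a)$ of $G$ does not depend on $a$. The points $x(b,a)$ with $a\in O$ are Zariski dense in $X_b$, and likewise for $b'$. So $X_{b'}=X_b+g$.
\end{proof}

\section{Bogomolov sheaves for families of constant Gauss degree}
The next proposition is the source of positivity. It says that the forms $\eta_a$ span an infinite-dimensional space along any curve over which the family really varies.

\begin{proposition}\label{prop:infinite}
In the notation of \S\ref{sec:branch}, let $\Gamma\subset\Delta$ be a disc which is an analytic open subset of an algebraic curve in $B$. Assume that the forms $\eta_a|_\Gamma$, $a\in O$, span a finite-dimensional complex vector space. Then $T_b\Gamma\subset\ker\rho_b$ for all $b\in\Gamma$.
\end{proposition}
\begin{proof}
Let $W$ be the span of these forms. The dual of $W$ is spanned by evaluations on tangent vectors of $\Gamma$, so the map $O\to W$, $a\mapsto\eta_a|_\Gamma$, is holomorphic. By Lemma \ref{lem:legendre}(1), its derivative is a holomorphic map
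\[
\Theta:O\longrightarrow W\otimes\kg,\qquad a\longmapsto\theta_a|_\Gamma .
\]
We claim that $\Theta$ takes only countably many values.

The space $W$ is spanned by finitely many algebraic differentials. After shrinking $\Gamma$, we can identify it with a disc in a smooth affine curve $C$, in such a way that all elements of $W$ extend to regular algebraic $1$-forms on $C$. This curve does not depend on $a$.

Fix $a\in O$. The map $x(\cdot,a)|_\Gamma$ is algebraic, so it is a branch of a rational map $x_a:C_a\dashrightarrow G$, where $C_a\to C$ is a finite cover of some degree $m$. The form $x_a^*\omega$ is the pull-back of $\Theta(a)$. Summing $x_a$ over the fibers of $C_a\to C$, we obtain a rational map $z_a:C\dashrightarrow G$ with
\[
z_a^*\omega=m\,\Theta(a).
\]
It follows that $\Theta(a)$ has at most simple poles on the smooth completion of $C$. It also follows that its periods on $H_1(C,\bZ)$ lie in the countable group $\ker(\exp)\otimes_{\bZ}\mathbb{Q}\subset\kg$. A form with at most simple poles is determined by its periods, and $H_1(C,\bZ)$ is finitely generated. This proves the claim.

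Since $O$ is connected, $\Theta$ is constant. So $\eta_a|_\Gamma=\langle a,\Theta\rangle$ is linear in $a$. By analytic continuation this holds on the original disc, and Lemma \ref{lem:legendre}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bogomolov}]
Let $B_0\subset B$ be a dense Zariski open set over which $\ker\rho$ is a subbundle of corank $p$. Let $L\subset\Omega^p_{\oB}(\log D)$ be the saturated subsheaf which extends the determinant of the annihilator of $\ker\rho$. It is reflexive of rank one, hence invertible. It is a subbundle outside a subset of codimension two. If $p=0$, then $L=\sO_{\oB}$ and $\kappa(L)=0$. Assume now that $p\geq1$.

Choose a local branch as in \S\ref{sec:branch} with $\Delta\subset B_0$. Consider the complex vector space of $1$-forms on $\Delta$
\[
\sE:=\Big\{\sum_i c_i\eta_{a_i}\ \Big|\ c_i\in\bC,\ a_i\in O,\ \sum_i c_ia_i=0\Big\},
\]
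where all sums are finite. A function $\varphi$ on $O$ is the restriction of a linear function if and only if $\sum c_i\varphi(a_i)=0$ whenever $\sum c_ia_i=0$. So by Lemma \ref{lem:legendre}(2), the values of the elements of $\sE$ at $b$ span the annihilator of $\ker\rho_b$.

After shrinking $\Delta$, pick $e_1,\dots,e_p\in\sE$ which form a frame of this annihilator. Every $e\in\sE$ can be written as
\begin{equation}\label{eq:coefficients}
e=\sum_{k=1}^p h_k(e)\,e_k ,
\end{equation}
where the $h_k(e)$ are holomorphic functions on $\Delta$. They are algebraic by Lemma \ref{lem:cover}. Let $r$ be the transcendence degree over $\bC$ of the field that they generate, and choose a transcendence basis $h^1,\dots,h^r$ among them.

\medskip
\emph{Step 1: $\kappa(L)\geq r$.} Each $h^j$ is a ratio
\[
\frac{e_1\wedge\dots\wedge e_{k-1}\wedge e\wedge e_{k+1}\wedge\dots\wedge e_p}{e_1\wedge\dots\wedge e_p}
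\]
for some $k$ and some $e\in\sE$. Only finitely many forms $\eta_a$ occur in these $r$ expressions and in $e_1,\dots,e_p$. Let $\pi:B'\to\oB$ be the cover attached to them by Lemma \ref{lem:cover}.

The numerators and the denominator are global sections of $\pi^*\Omega^p_{\oB}(\log D)$ which lie generically in $\pi^*L$. As $\pi^*L$ is a subbundle in codimension one and $B'$ is normal, they are global sections of $\pi^*L$. Their ratios are algebraically independent, so $\kappa(L)=\kappa(\pi^*L)\geq r$.

\medskip
\emph{Step 2: $r\geq p$.} Suppose that $r<p$. Shrink $\Delta$ so that $(h^1,\dots,h^r):\Delta\to\bC^r$ is a submersion with connected fibers. Every $h_k(e)$ is algebraic over $\bC(h^1,\dots,h^r)$. Hence $dh_k(e)\wedge dh^1\wedge\dots\wedge dh^r=0$, and $h_k(e)$ is constant on each fiber.

Let $\Phi$ be one of these fibers and let $b\in\Phi$. Since $\dim\Phi=d-r>d-p$, there is a vector $v\in T_b\Phi$ with $\rho_b(v)\neq0$. The functions $h^j$ are algebraic, so there is a disc $\Gamma\subset\Phi$, open in an algebraic curve, which is tangent to $v$ at $b$. By \eqref{eq:coefficients}, the restriction of $\sE$ to $\Gamma$ is spanned over $\bC$ by $e_1|_\Gamma,\dots,e_p|_\Gamma$.

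Choose a basis $a_1,\dots,a_N$ of $V$ contained in $O$. If $a=\sum c_ja_j$ lies in $O$, then $\eta_a-\sum c_j\eta_{a_j}\in\sE$. So the forms $\eta_a|_\Gamma$ span a space of dimension at most $p+N$. Proposition \ref{prop:infinite} gives $\rho_b(v)=0$, a contradiction.

\medskip
The two steps and the Bogomolov--Sommese theorem show that $\kappa(L)=p$.

If $p=d$, then $L=K_{\oB}+D$, so this divisor is big. The sections $e_1,\dots,e_d$ generate $\pi^*\Omega^1_{\oB}(\log D)$ generically. This proves (1).

If $B$ is special, then $p=0$. Take a local branch around an arbitrary point of $B$, and define $\sE$ as above. By Lemma \ref{lem:legendre}(2), the elements of $\sE$ vanish on the dense subset $\Delta\cap B_0$, hence on $\Delta$. The same lemma then gives $\rho_b=0$ for all $b\in\Delta$. By Lemma \ref{lem:legendre}(3), the translation class of $X_b$ is locally constant on the connected manifold $B$. This proves (2).
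\end{proof}

\begin{proof}[Proof of Theorem \ref{main:euler}]
By \eqref{eq:FK} and Lemma \ref{lem:positive}, the Gauss degree of the fibers is constant and positive. So Theorem \ref{main:bogomolov} applies, and (2) follows at once.

Suppose that $\Var(f)<\dim B$. Then a general point of $B$ lies on a holomorphic disc which is everywhere tangent to $\ker\rho$. By Lemma \ref{lem:legendre}(3), uncountably many fibers over this disc are isomorphic to the given one, so $f$ does not have maximal variation. Thus maximal variation implies $\Var(f)=\dim B$, and (1) follows.
\end{proof}

\begin{corollary}\label{cor:discriminant}
Let $M$ be a quasi-projective manifold of dimension $d\geq1$. Let $X\subset G\times M$ be closed and flat over $M$ with integral fibers. Assume that the family has variation $d$ and that a general fiber has Gauss degree $\delta>0$. Then
\[
B:=\{b\in M\mid\gd(X_b)=\delta\}
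\]
is Zariski open and of log general type. In particular, if $M$ is open in $\bP^d$, the divisorial part of $\bP^d\setminus B$ has degree at least $d+2$.
\end{corollary}
\begin{proof}
Form $\gamma:\Lambda\to M\times V$ as before. It has degree $\delta$. The points of $M\times V$ with $\delta$ preimages in $\Lambda^{\rm et}$ form an open set, and its projection to $M$ is $B$. So $B$ is open, and Theorem \ref{main:bogomolov}(1) applies to it. If the divisorial part of $\bP^d\setminus B$ has degree $e$, then $R_m(B)\subset H^0(\bP^d,\sO(m(e-d-1)))$. This forces $e\geq d+2$.
\end{proof}

\section{Topologically trivial families over arbitrary bases}
We use the following known results.

\begin{enumerate}
\item[(a)] There is a smooth contractible affine surface $S$ of log general type, namely Ramanujam's surface \cite{Ram71}; see also \cite{Zai99}. Its logarithmic canonical ring is finitely generated \cite{Kaw79}.
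\item[(b)] A smooth contractible affine variety of dimension $n\geq3$ is diffeomorphic to $\bR^{2n}$. This is the theorem of Dimca and Ramanujam; see \cite{Zai99}.
\item[(c)] A surjective $C^\infty$ submersion whose fibers are all contractible is a Serre fibration. If all its fibers are diffeomorphic to $\bR^k$, it is a locally trivial fiber bundle. See Meigniez \cite{Mei02}.
\end{enumerate}

Fix a point $o\in S$, with maximal ideal $\km$. The next lemma records an arbitrary divisor in the logarithmic pluricanonical forms, while keeping all the fibers contractible.

\begin{lemma}\label{lem:modification}
Let $Y$ be a quasi-projective manifold and $\sD$ an effective divisor on $Y$, possibly singular or non-reduced. There is a smooth surjective affine morphism $\mu:M(Y,\sD)\to Y$ with the following properties.
\begin{enumerate}
\item Over $Y\setminus\sD$ it is the projection $(Y\setminus\sD)\times S\to Y\setminus\sD$. Its fibers over $\sD$ are isomorphic to $\bA^2$.
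\item Its formation commutes with restriction to submanifolds of $Y$ which are not contained in $\sD$.
\item $R_m(M(Y,\sD))=R_m(Y\setminus\sD)\otimes R_m(S)$ for all $m\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathscr S:=\Spec\sO(S)[s,\km/s]\to\bA^1_s$ be the deformation of $S$ to its tangent space at $o$. This morphism is smooth. It is a product over $\{s\neq0\}$, and its fiber over $0$ is $T_oS$.

On an affine open set $U\subset Y$ where $\sD$ has an equation $g$, take the pull-back of $\mathscr S$ by $g:U\to\bA^1$. It is flat over $U$, so its coordinate ring has no $g$-torsion. This ring is therefore the subring
\[
\sO(U\times S)[\km/g]\subset\sO(U\times S)[1/g],
\]
which does not depend on the choice of $g$. The local pieces glue to a variety $M(Y,\sD)$ satisfying (1) and (2).

For (3), we apply \eqref{eq:open} to the dense open subset $(Y\setminus\sD)\times S$. It suffices to show that for $\alpha\in R_m(Y\setminus\sD)$ and $\beta\in R_m(S)$, the form $\alpha\otimes\beta$ is regular along $\mu^{-1}(\sD)$.

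Let $u_1,u_2$ be local coordinates of $S$ centered at $o$. Near a point of $\mu^{-1}(\sD)$, the functions $v_i:=u_i/g$ are coordinates along the fibers of $\mu$. If $dy$ is a local volume form on $Y$, then
\[
dy\wedge du_1\wedge du_2=g^2\,dy\wedge dv_1\wedge dv_2 .
\]
So the change of coordinates contributes a factor $g^{2m}$ to $\alpha\otimes\beta$. Since $g^m\alpha$ is regular on $Y$, the form $\alpha\otimes\beta$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:counter}]
Let $(Z,\Delta_Z)$ be the log canonical model of
\[
F:=(\bP^1\setminus\{0,1,\infty\})^{n-3}\times S .
\]
Fix an integer $k$ larger than $\dim B$ and larger than the number of components of $\Delta_Z$. Choose a log smooth compactification $(\oB,D)$ of $B$, and a very ample divisor $H$ on $\oB$ such that $K_{\oB}+D+H$ is ample.

Let $s_0,\dots,s_k$ be general sections of $\sO(H)$. They have no common zero, so they define a finite morphism $\sigma:\oB\to\bP^k$. By Bertini's theorem, the divisor
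\[
\sD_1:=\Big\{\sum_{j=0}^k s_j\,y_1^j=0\Big\}\in|\sO_{\bP^1}(k)\boxtimes\sO(H)|
\]
is such that $\sD_1+\{0,1,\infty\}\times\oB+\bP^1\times D$ has simple normal crossings in $\bP^1\times\oB$.

On $Y:=\bA^{n-2}\times B$, with coordinates $y_1,\dots,y_{n-2}$ on the first factor, let
\[
\sD:=\Big\{\Big(\sum_{j=0}^k s_j\,y_1^j\Big)\prod_{i=1}^{n-2}y_i(y_i-1)=0\Big\}.
\]
Put $X:=M(Y,\sD)$ and let $f:X\to Y\to B$ be the composition. It is smooth, affine and surjective. The divisor $\sD$ contains no fiber of $Y\to B$. So by Lemma \ref{lem:modification}(2) we have $X_b=M(\bA^{n-2},\sD_b)$ for every $b\in B$.

\medskip
(1) The map $X_b\to\bA^{n-2}$ is a surjective submersion. Each of its fibers is $S$ or $\bA^2$, hence contractible. By (c), $X_b$ is contractible. It is smooth and affine of dimension $n\geq3$, so it is diffeomorphic to $\bR^{2n}$ by (b). By (c) again, $f$ is a $C^\infty$ fiber bundle.

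\medskip
(2) Let $P_b\subset\bP^1$ be the union of $\{0,1,\infty\}$ and the set of roots of $\sum s_j(b)y_1^j$. By Lemma \ref{lem:modification}(3),
\begin{equation}\label{eq:ring}
R_m(X_b)=R_m(\bP^1\setminus P_b)\otimes R_m(F).
\end{equation}
Since $P_b$ has at least three points, $X_b$ is of log general type.

The log canonical divisor of the simple normal crossing pair on $\bP^1\times\oB$ considered above is $\sO_{\bP^1}(k+1)\boxtimes\sO(K_{\oB}+D+H)$, which is ample. So $Y\setminus\sD$ is of log general type. By Lemma \ref{lem:modification}(3), so is $X$.

\medskip
(3) By \eqref{eq:ring}, the log canonical model of $X_b$ is the pair
\[
\big(\bP^1\times Z,\ P_b\times Z+\bP^1\times\Delta_Z\big).
\]
Let $b$ be general, so that $P_b$ has $k+3$ points. Suppose that $X_{b'}$ is log birational to $X_b$. Then the two log canonical models are isomorphic. The isomorphism respects the boundaries, because for sufficiently divisible $m$ the polar divisor of a general element of $R_m$ is $m$ times the boundary.

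By the choice of $k$, at least one component of $P_b\times Z$ is mapped to a component of $P_{b'}\times Z$. The projection to $\bP^1$ is defined by the complete linear system of any of its fibers, so the isomorphism preserves this projection. It therefore induces an automorphism of $\bP^1$ which carries $P_b$ onto $P_{b'}$.

Such an automorphism is determined by the three points of $P_b$ that it sends to $0,1,\infty$. So there are only finitely many possibilities for $P_{b'}$. As $P_{b'}$ has $k+3$ points, it determines the polynomial $\sum s_j(b')y_1^j$ up to a scalar, that is, the point $\sigma(b')$. Since $\sigma$ is finite, there are only finitely many possibilities for $b'$.
\end{proof}

\end{document}
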